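\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\ud}{\mathrm{d}}
\newcommand{\tod}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\eqd}{\stackrel{\mathcal{D}}{=}}
\newcommand{\inL}{\stackrel{L^1}{\longrightarrow}}
\newcommand{\rems}{\noindent\textbf{Remarks. }}
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\done}{$\square$\medskip}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\card}{\mathrm{card}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bo}{\mathbf{0}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\po}{\preccurlyeq}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
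\newcommand{\cS}{\mathcal{S}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tL}{\tilde{\mathcal{L}}}
\newcommand{\tD}{\tilde{D}}
\newcommand{\tF}{\tilde{F}}

\title{\bf A short proof of the limit theorem for the total length of the random minimal directed spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Penrose and Wade found the limit law of the total power-weighted length of the minimal directed spanning tree on random points in the unit square. It is normal for exponents below one, is given by a fixed-point equation for exponents above one, and is a convolution of the two types for ordinary length. We give a short, elementary proof of the whole theorem: all exponents, tree and forest, Poisson and binomial samples. The idea is to sort the edges by length instead of by position. One variance bound, for the number of edges longer than $r$, then shows that only lengths of order $n^{-1/2}$ and of order $1$ matter. The proof also gives a formula for the variance of the normal component.
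\end{abstract}

\section{Introduction}

Many graphs on random points in the plane are built by joining each point to points close by, and their total length is then usually asymptotically normal; see for example \cite{AB,PY}. The \emph{minimal directed spanning tree} (MDST) of Bhatt and Roy \cite{BR}, a model for drainage and communication networks, is an exception. Here each of $n$ random points in the unit square is joined to the closest point to its south-west, with the origin acting as root. A point near one of the axes may have to look a long way for such a neighbour, so a few edges remain of macroscopic length as $n\to\infty$.

The edges at the root were studied in \cite{BR,rooted}. Penrose and Wade \cite{PW} then determined the limit law of the sum of the $\alpha$th powers of all the edge lengths, and found a phase transition at $\alpha=1$. Their proof divides the square into an inner region, a boundary layer and an intermediate region. For the inner region they extend the martingale central limit theorem of \cite{PY}, and verify stabilization, a fourth moment bound and non-degeneracy for the cost of adding a point. The boundary layer is compared with a one-dimensional model, the directed linear tree, whose convergence is proved separately. Two systems of cells are used to show that the intermediate region is negligible and that it decouples the other two. Each of the three regions is then de-Poissonized by its own estimate.

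We know of no other proof of the full theorem. The closest later papers treat other sets of permitted directions, for Poisson samples: half-spaces in \cite{drain}, and general planar cones with $\alpha=1$ in the recent work of Georgiou, Tawhari and Wade \cite{GTW}. Both keep the division into regions, and take the normal limit from the general theory of stabilization \cite{Pen}.

In the present paper we divide up the range of lengths instead. If $N_n(r)$ is the number of edges longer than $r$, the total weight is $\int_0^\infty \alpha r^{\alpha-1}N_n(r)\,\ud r$. Whether an edge is longer than $r$ is decided within the deterministic distance $r$, and a direct calculation gives
\[
\Var[N_n(r)] = O\big(ne^{-nr^2/8}+1/r\big).
\]
This bound disposes of all lengths between $Kn^{-1/2}$ and $1/K$, for large $K$, and it also shows that the non-normal limit exists. Below $Kn^{-1/2}$ we have a sum with finite range of dependence, and above $1/K$ there are only boundedly many edges on average. Finally, the total weight is almost monotone in the number of points, so the binomial case follows from the Poisson case in one step. No stabilization theory is needed, and we never have to estimate a vertex degree or the cost of adding a point.

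We assume no result of \cite{PW}, but we do take ideas from it: the directed linear tree, its coupling with a thin boundary strip, its decomposition at the first point, and the argument that tree and forest have the same limit law when $\alpha=1$. Writing a total length as an integral of counts is familiar from the undirected minimal spanning tree \cite{Alex}. Approximation by independent blocks goes back to Bernstein, and is used for geometric functionals by Trinh \cite{Trinh}. Limiting variances are expressed through two-point functions in \cite{BY,Pen}. Our last step adapts the use of monotonicity in conditional limit theorems, which is due to Nerman \cite{Ner}; see also Janson \cite{Jan}.

\section{Definitions and main result}\label{secdef}

For $\bx=(x_1,x_2)$ and $\by=(y_1,y_2)$, write $\by\po\bx$ if $y_1\le x_1$ and $y_2\le x_2$. For $\bx\in\R^2$, $r>0$ and locally finite $\X\subset\R^2$, set
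\begin{align*}
d(\bx;\X)&:=\inf\{\|\bx-\by\|:\by\in\X\setminus\{\bx\},\ \by\po\bx\},\\
A(\bx,r)&:=\{\by\in\R^2:\by\po\bx,\ \|\bx-\by\|\le r\},
\end{align*}
where $\|\cdot\|$ is the Euclidean norm. Thus $d(\bx;\X)>r$ if and only if the quarter-disc $A(\bx,r)$ contains no point of $\X\setminus\{\bx\}$.

Let $\cS\subset(0,1]^2$ be finite, and let $\cS^0:=\cS\cup\{\bo\}$. The MDST on $\cS^0$ has an edge from each $\bx\in\cS$ to a nearest $\by\in\cS^0\setminus\{\bx\}$ with $\by\po\bx$. This edge ends at $\bo$ exactly when $\bx$ is a minimal element of $\cS$. Deleting $\bo$ and its edges leaves the \emph{minimal directed spanning forest} on $\cS$. For $\alpha>0$, the total weights of the tree and the forest are
\begin{equation}\label{weights}
\LL^\alpha(\cS^0):=\sum_{\bx\in\cS}d(\bx;\cS^0)^\alpha,\qquad
\LL^\alpha(\cS):=\LL^\alpha(\cS^0)-\sum_{\bx\text{ minimal in }\cS}\|\bx\|^\alpha .
\end{equation}
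We take for $\cS$ either a Poisson process $\Po_n$ of intensity $n$ on $(0,1]^2$, or a set $\X_n$ of $n$ independent uniform points in $(0,1]^2$. A tilde denotes centring: $\tilde X:=X-E[X]$.

The non-normal limits are defined by equations of the form $X\eqd\sum_{i=1}^kA_iX^{\{i\}}+B$, where the $X^{\{i\}}$ are independent copies of $X$, independent of $(A_1,\dots,A_k,B)$. If $E\sum_iA_i^2<1$, $E[B]=0$ and $E[B^2]<\infty$, such an equation has exactly one solution with mean zero and finite variance (R\"osler \cite[Theorem 3]{Ros}). For $0<u<1$ put
\[
c_\alpha(u):=\frac{u^\alpha+(1-u)^\alpha-1}{\alpha-1}\quad(\alpha>1),\qquad
c_1(u):=u\log u+(1-u)\log(1-u),
\]
so that $c_\alpha(u)\to c_1(u)$ as $\alpha\downarrow1$. For $\alpha\ge1$, let $\tD_\alpha$ and then $\tF_\alpha$ be the solutions, in this sense, of
\begin{align}
\tD_\alpha&\eqd U^\alpha\tD_\alpha^{\{1\}}+(1-U)^\alpha\tD_\alpha^{\{2\}}+c_\alpha(U)+U^\alpha,\label{fpD}\\
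\tF_\alpha&\eqd U^\alpha\tF_\alpha+(1-U)^\alpha\tD_\alpha+c_\alpha(U)+(1-U^\alpha)/\alpha.\label{fpF}
\end{align}
Here $U$ is uniform on $(0,1)$ and the variables on each right-hand side are independent. Exchanging $U$ and $1-U$ in \eqref{fpD} shows that $\tD_1$ solves \eqref{fpF} with $\alpha=1$. Hence $\tF_1\eqd\tD_1$.

The following is Theorem 2.2 in the arXiv version of \cite{PW}.

\begin{theorem}[Penrose and Wade]\label{main}
Let $\alpha>0$. There are constants $0<t_\alpha^2\le s_\alpha^2<\infty$ for which the following limits hold as $n\to\infty$, where $Y_\alpha\sim\NN(0,s_\alpha^2)$, $W_\alpha\sim\NN(0,t_\alpha^2)$, and the summands in each limit are independent.

(i) For the tree on a Poisson sample,
\begin{align*}
n^{(\alpha-1)/2}\tL^\alpha(\Po_n^0)&\tod Y_\alpha&&(0<\alpha<1);\\
\tL^1(\Po_n^0)&\tod\tD_1^{\{1\}}+\tD_1^{\{2\}}+Y_1;&&\\
\tL^\alpha(\Po_n^0)&\tod\tD_\alpha^{\{1\}}+\tD_\alpha^{\{2\}}&&(\alpha>1).
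\end{align*}
The same holds with $\X_n^0$ in place of $\Po_n^0$ and $W_\alpha$ in place of $Y_\alpha$.

(ii) For the forest, all the statements in (i) hold with $\Po_n$, $\X_n$ and $\tF_\alpha$ in place of $\Po_n^0$, $\X_n^0$ and $\tD_\alpha$.
\end{theorem}

\rems (a) The proof identifies the constants. Let $\HH$ be a Poisson process of unit intensity on $\R^2$, and put $\rho:=d(\bo;\HH)$. The area $V:=\pi\rho^2/4$ of $A(\bo,\rho)$ is exponential with mean 1, so $\mu_\alpha:=E[\rho^\alpha]=(4/\pi)^{\alpha/2}\Gamma(1+\alpha/2)$. We shall obtain the theorem with
\begin{align}
t_\alpha^2&:=\mu_{2\alpha}-\Big(1+\frac{\alpha^2}{4}\Big)\mu_\alpha^2+\int_{y_1y_2<0}\Cov\big[\rho^\alpha,d(\by;\HH)^\alpha\big]\,\ud\by,\label{tdef}\\
s_\alpha^2&:=t_\alpha^2+a_\alpha^2,\qquad\text{where } a_\alpha:=(1-\alpha/2)\mu_\alpha.\label{sdef}
\end{align}
In particular $s_1^2-t_1^2=1/4$.

(b) Besides the uniqueness statement above, we use three textbook facts.
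\begin{itemize}
\item[(F1)] \emph{The Mecke formula} \cite[Theorem 4.4]{LP}. If $\eta$ is a Poisson process of constant intensity $\lambda$ on a region, the expected sum of $f(\bx_1,\dots,\bx_j;\eta)$ over $j$-tuples of distinct points of $\eta$ is
\[
\lambda^j\int E\,f(\bx_1,\dots,\bx_j;\eta\cup\{\bx_1,\dots,\bx_j\})\,\ud\bx_1\cdots\ud\bx_j,
\]
for nonnegative or integrable $f$. We need only $j=1,2$.
\item[(F2)] \emph{Approximation} \cite[Theorem 3.2]{Bil}. Suppose random vectors satisfy $X_{n,K}\tod X_{\infty,K}$ for each $K$, $X_{\infty,K}\tod X$ as $K\to\infty$, and $\lim_K\limsup_nE\|X_n-X_{n,K}\|=0$. Then $X_n\tod X$.
\item[(F3)] \emph{The central limit theorem under finite-range dependence.} Let $(\zeta_\bz)_{\bz\in\Z^2}$ be stationary and square-integrable, and suppose that subfamilies whose index sets are more than some fixed distance $w$ apart are independent. Then $k^{-1}\sum_{\bz\in\{1,\dots,k\}^2}\tilde\zeta_\bz\tod\NN(0,\sigma^2)$, where $\sigma^2:=\sum_\bz\Cov[\zeta_\bo,\zeta_\bz]\ge0$.
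\end{itemize}
For completeness, here is the usual proof of (F3) (cf.\ \cite{HR}). Cut the index set into $j\times j$ blocks separated by corridors of width $\lceil w\rceil$. The block sums are i.i.d., with variance $j^2(\sigma^2+o(1))$ as $j\to\infty$. The sum over the remaining sites has variance at most a constant times their number, which is $O(k^2/j+kj)$. Now apply the classical central limit theorem for fixed $j$, and then (F2).
\medskip

Section \ref{seccount} contains the variance bound. Short and long edges are treated in Sections \ref{secshort} and \ref{seclong}, and Theorem \ref{main} is deduced in Section \ref{secproof}. Throughout, $|\cdot|$ applied to a set denotes area, $C$ is a finite constant that depends only on $\alpha$ and may change from line to line, and
\[
\nu(\ud r):=\alpha r^{\alpha-1}\,\ud r .
\]

\section{The number of edges exceeding a given length}\label{seccount}

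Let $N_n(r)$ be the number of edges longer than $r$ in the MDST on $\Po_n^0$. Every edge is shorter than 2, so
\begin{equation}\label{layer}
\LL^\alpha(\Po_n^0)=\int_0^2N_n(r)\,\nu(\ud r).
\end{equation}

\begin{lemma}\label{count}
For $n\ge1$ and $r>0$, let $B_n(r):=ne^{-nr^2/8}+16/r$. Then
\[
E[N_n(r)]\le B_n(r)\qquad\text{and}\qquad\Var[N_n(r)]\le45B_n(r).
\]
In the MDST on $\X_n^0$, the mean number of edges longer than $r$ is at most $eB_n(r)$.
\end{lemma}

\proof For $\bx\in(0,1]^2$ put
\[
p(\bx):=P[d(\bx;\Po_n^0)>r],\qquad q(\bx):=\exp\big(-nr\min(r,x_1,x_2)/8\big).
\]
If $\|\bx\|\le r$ then $p(\bx)=0$, because of the root. Otherwise $\max(x_1,x_2)>r/2$. The rectangle with top right corner $\bx$ and sides $\min(x_1,r/2)$ and $\min(x_2,r/2)$ then has area $v\ge r\min(r,x_1,x_2)/4$, and it lies in $A(\bx,r)\cap[0,1]^2$. So in both cases
\begin{equation}\label{tail}
p(\bx)\le q(\bx)^2\le q(\bx).
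\end{equation}
Since $q(\bx)\le e^{-nr^2/8}+e^{-nrx_1/8}+e^{-nrx_2/8}$, every axis-parallel square $Q$ of side $s$ satisfies
\begin{equation}\label{square}
n\int_{Q\cap(0,1]^2}q(\bx)\,\ud\bx\le ns^2e^{-nr^2/8}+16s/r .
\end{equation}
By (F1) and the case $s=1$, we get $E[N_n(r)]=n\int p\le B_n(r)$. The binomial statement follows in the same way, as $(1-v)^{n-1}\le e^{1-nv}$.

Next, let $p(\bx,\by)$ be the probability that both $d(\bx;\Po_n^0\cup\{\by\})$ and $d(\by;\Po_n^0\cup\{\bx\})$ exceed $r$. By (F1),
\[
\Var[N_n(r)]=E[N_n(r)]+n^2\iint\big(p(\bx,\by)-p(\bx)p(\by)\big)\,\ud\by\,\ud\bx .
\]
If $\by\notin\bx+[-r,r]^2$, then $A(\bx,r)$ and $A(\by,r)$ are disjoint and the integrand vanishes. In any case the integrand is at most $\min(p(\bx),p(\by))\le q(\bx)q(\by)$, by \eqref{tail}. For $s=2r$ the right side of \eqref{square} is at most $32/e+32<44$. Hence the last term is at most $44n\int q\le44B_n(r)$. \done

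\section{Central limit theorem for the short edges}\label{secshort}

Let $g:[0,\infty)\to\R$ be bounded, measurable, and constant on $[K,\infty)$ for some integer $K\ge1$. Set
\[
S_n(g):=n^{-1/2}\sum_{\bx\in\Po_n}g\big(n^{1/2}d(\bx;\Po_n^0)\big),\qquad
Z_n:=\tilde S_n(1)=\frac{\card(\Po_n)-n}{n^{1/2}}.
\]
With $\HH$, $\rho$ and $V$ as in Section \ref{secdef}, define
\begin{align*}
I(g)&:=\int_{y_1y_2<0}\Cov[g(\rho),g(d(\by;\HH))]\,\ud\by,\\
a(g)&:=E[g(\rho)]-\Cov[V,g(\rho)],\\
\tau^2(g)&:=\Var[g(\rho)]-\Cov[V,g(\rho)]^2+I(g).
\end{align*}

\begin{proposition}\label{short}
(i) The sequence $\tilde S_n(g)$ is bounded in $L^2$. Up to an error tending to zero in $L^2$, $\tilde S_n(g)$ is a function of $\Po_n\cap(n^{-1/2},1]^2$.

(ii) We have $\tau^2(g)\ge0$ and, with $Z$ and $Z'$ independent standard normal variables,
\[
(\tilde S_n(g),Z_n)\tod\big(a(g)Z+\tau(g)Z',\,Z\big).
\]
\end{proposition}

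\proof We may take $n^{1/2}\Po_n=\HH_n:=\HH\cap(0,n^{1/2}]^2$. For $\bz\in\Z^2$ let $Q_\bz:=\bz+(0,1]^2$, and put
\[
\zeta_\bz:=\sum_{\bx\in\HH\cap Q_\bz}g(d(\bx;\HH)),\qquad
\zeta_{\bz,n}:=\sum_{\bx\in\HH_n\cap Q_\bz}g(d(\bx;\HH_n\cup\{\bo\})),
\]
so that $S_n(g)=n^{-1/2}\sum_\bz\zeta_{\bz,n}$. Both variables are determined by the points of $\HH$ within distance $K$ of $Q_\bz$, and are at most $\card(\HH\cap Q_\bz)\sup|g|$ in absolute value. Hence a sum of the $\zeta_{\bz,n}$ over any $j$ sites has variance $O(j)$, uniformly in $n$. In particular $\tilde S_n(g)$ is bounded in $L^2$.

For $\bz\in J_n:=\{K+1,\dots,\lfloor n^{1/2}\rfloor-1\}^2$ we have $\zeta_{\bz,n}=\zeta_\bz$, and this variable depends only on $\HH\cap(1,n^{1/2}]^2$. Only $O(n^{1/2})$ other cells meet $(0,n^{1/2}]^2$. Therefore $\tilde S_n(g)-n^{-1/2}\sum_{\bz\in J_n}\tilde\zeta_\bz\to0$ in $L^2$, which proves (i).

It now follows from (F3) that $\tilde S_n(g)\tod\NN(0,\sigma^2(g))$, where by (F1) and stationarity
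\begin{align*}
\sigma^2(g)&=\sum_\bz\Cov[\zeta_\bo,\zeta_\bz]=E[g(\rho)^2]+\int_{\R^2}\kappa(\by)\,\ud\by,\\
\kappa(\by)&:=E\big[g(d(\bo;\HH\cup\{\by\}))\,g(d(\by;\HH\cup\{\bo\}))\big]-(E[g(\rho)])^2 .
\end{align*}
The function $\kappa$ is bounded and even, and has bounded support. We integrate it quadrant by quadrant. If $y_1y_2<0$, then $\bo$ and $\by$ are incomparable and the added points have no effect. These two quadrants together contribute $I(g)$.

Suppose $y_1,y_2<0$. Then $d(\bo;\HH\cup\{\by\})=\min(\rho,\|\by\|)$ depends only on the points of $\HH$ in the open disc of radius $\|\by\|$ about $\bo$, whereas $d(\by;\HH\cup\{\bo\})=d(\by;\HH)$ depends only on those outside it. By independence,
\[
\kappa(\by)=E[g(\rho)]\;E\big[(g(\|\by\|)-g(\rho))\one\{\rho>\|\by\|\}\big].
\]
Over this quadrant, $g(\|\by\|)P[\rho>\|\by\|]$ has integral $\int_0^\infty g(r)e^{-\pi r^2/4}(\pi r/2)\,\ud r=E[g(\rho)]$, while $\one\{\rho>\|\by\|\}$ has integral $V$. Since $E[V]=1$, the quadrant contributes $-E[g(\rho)]\Cov[V,g(\rho)]$, and so does the opposite one. Altogether,
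\[
\sigma^2(g)=E[g(\rho)^2]-2E[g(\rho)]\Cov[V,g(\rho)]+I(g)=a(g)^2+\tau^2(g).
\]
Apply this with $\lambda g+\lambda'$ in place of $g$, for real $\lambda,\lambda'$. We find that $\lambda\tilde S_n(g)+\lambda'Z_n$ is asymptotically centred normal, with variance $(\lambda a(g)+\lambda')^2+\lambda^2\tau^2(g)$. The choice $\lambda=1$, $\lambda'=-a(g)$ shows that $\tau^2(g)\ge0$, and the Cram\'er--Wold device gives (ii). \done

We shall use Proposition \ref{short} with $g_K(r):=\min(r,K)^\alpha$.

\begin{lemma}\label{const}
The constant in \eqref{tdef} satisfies $0<t_\alpha^2<\infty$. As $K\to\infty$, we have $a(g_K)\to a_\alpha$ and $\tau^2(g_K)\to t_\alpha^2$.
\end{lemma}

\proof Since $V$ is exponential, $\Cov[V,\rho^\alpha]=\alpha\mu_\alpha/2$. By dominated convergence, $a(g_K)\to a_\alpha$ and
\[
\Var[g_K(\rho)]-\Cov[V,g_K(\rho)]^2\to\mu_{2\alpha}-(1+\alpha^2/4)\mu_\alpha^2 .
\]
This limit is nonnegative by Cauchy--Schwarz, because $\Var[V]=1$. Next, writing $g_K(x)=\int_0^K\one\{x>r\}\,\nu(\ud r)$, we have
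\[
I(g_K)=\int_{y_1y_2<0}\int_0^K\!\!\int_0^K\Big(e^{-|A(\bo,r)\cup A(\by,s)|}-e^{-|A(\bo,r)|-|A(\by,s)|}\Big)\,\nu(\ud r)\,\nu(\ud s)\,\ud\by .
\]
The integrand is nonnegative, so $I(g_K)$ increases to the same expression with $K=\infty$, which is the integral in \eqref{tdef}. That integral is finite, since the integrand is at most $e^{-\pi(r^2+s^2)/8}$ and vanishes for $\|\by\|>r+s$. It is strictly positive, since the two quarter-discs overlap in a set of positive area whenever $r,s>\|\by\|$. \done

\section{The long edges and the directed linear tree}\label{seclong}

Let $\Pi$ be a Poisson process of unit intensity on $(0,1]\times(0,\infty)$. For $(u,t)\in\Pi$ set
\[
\ell(u,t):=u-\max\big(\{0\}\cup\{u':(u',t')\in\Pi,\ u'<u,\ t'<t\}\big).
\]
These are the edge lengths of the directed linear tree of \cite{PW}: a point arriving at position $u$ at time $t$ is joined to the closest earlier point on its left, or to $0$ if there is none. Let $M(r)$ be the number of points of $\Pi$ with $\ell>r$, and let $M_*(r)$ be the number of these that are minimal in $\Pi$. By (F1), $E[M(r)]=\int_r^1\int_0^\infty e^{-rt}\,\ud t\,\ud u$ for $r\le1$, so that
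\[
\psi(r):=E[M(r)]=\max(r^{-1}-1,0)\qquad(r>0).
\]
Let $N_{n,*}(r)$ be the number of edges longer than $r$ that end at the root in the MDST on $\Po_n^0$. The total weights of the root edges in the two models are
\[
R_n:=\int_0^2N_{n,*}(r)\,\nu(\ud r)=\LL^\alpha(\Po_n^0)-\LL^\alpha(\Po_n),\qquad R:=\int_0^1M_*(r)\,\nu(\ud r).
\]
Let $\Pi^{\{1\}}$ and $\Pi^{\{2\}}$ be independent copies of $\Pi$. Quantities computed from a copy of $\Pi$ carry the same superscript as that copy.

\begin{proposition}\label{long}
The processes $\Po_n$ can be constructed so that $\Po_n\cap(n^{-1/2},1]^2$ is independent of $(\Pi^{\{1\}},\Pi^{\{2\}})$ and, as $n\to\infty$,
\[
N_n(r)\inL M^{\{1\}}(r)+M^{\{2\}}(r)\quad\text{for each }r>0,\qquad R_n\inL R^{\{1\}}+R^{\{2\}} .
\]
\end{proposition}

\proof Put $h:=n^{-2/3}$. Let $\Po_n$ consist of
\begin{itemize}
\item the images $(u,t/n)$ of the points $(u,t)\in\Pi^{\{1\}}$ with $t\le nh$;
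\item the images $(t/n,u)$ of the points $(u,t)\in\Pi^{\{2\}}$ with $t\le nh$ and $u>h$;
\item an independent Poisson process of intensity $n$ on $(h,1]^2$.
\end{itemize}
This process has the correct law, and the independence holds because $h\le n^{-1/2}$. Fix $r>0$ and let $n$ be so large that $h<r$. Each of the following events has probability tending to one.
\begin{itemize}
\item[(a)] Neither $\Pi^{\{i\}}$ has a point in $(0,h]\times(0,nh]$. Indeed, this rectangle has area $n^{-1/3}$.
\item[(b)] No edge starting in $(h,1]^2$ is longer than $r$. Indeed, by \eqref{tail} the mean number of such edges is at most $ne^{-nrh/4}$, and $nh=n^{1/3}$.
\item[(c)] Each point of either $\Pi^{\{i\}}$ with $\ell>r-h$ has $\ell>r$ and $t\le nh$. Indeed, $\psi(r-h)-\psi(r)\to0$, and $M(r)$ is almost surely finite.
\end{itemize}
Suppose all three occur. By (a), every $(u,t)\in\Pi^{\{i\}}$ with $t\le nh$ has an image $\bx\in\Po_n$, and the points of $\Po_n$ that precede $\bx$ under $\po$ are exactly the images of the points of $\Pi^{\{i\}}$ that precede $(u,t)$. So $\bx$ is minimal if and only if $(u,t)$ is. These points, $\bx$ and the root all lie in a strip of width $h$ along one axis, whence
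\[
\ell(u,t)\le d(\bx;\Po_n^0)\le\ell(u,t)+h .
\]
Together with (b) and (c), this gives
\[
N_n(r)=M^{\{1\}}(r)+M^{\{2\}}(r),\qquad N_{n,*}(r)=M_*^{\{1\}}(r)+M_*^{\{2\}}(r).
\]
Thus both counts converge in probability. For fixed $r$ they are bounded in $L^2$, by Lemma \ref{count} and the inequality $N_{n,*}(r)\le N_n(r)$. Hence they converge in $L^1$.

Finally, for $r\le2$, (F1) gives
\[
E[N_{n,*}(r)]=n\int_{(0,1]^2}\one\{\|\bx\|>r\}e^{-nx_1x_2}\,\ud\bx\le2\int_{r/2}^1\frac{\ud x_1}{x_1}=2\log(2/r).
\]
This bound is $\nu$-integrable on $(0,2)$, so the assertion about $R_n$ follows by dominated convergence. \done

By Proposition \ref{long}, Lemma \ref{count} and Fatou's lemma,
\[
2\Var[M(r)]\le\liminf_{n\to\infty}\Var[N_n(r)]\le C/r .
\]
For $\alpha\ge1$ we have $\int_0^1r^{-1/2}\,\nu(\ud r)<\infty$. So the integral in
\begin{equation}\label{DF}
D:=\int_0^1\big(M(r)-\psi(r)\big)\,\nu(\ud r),\qquad F:=D-\tilde R
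\end{equation}
converges absolutely, both almost surely and in $L^2$, and $E[D]=0$.

\begin{proposition}\label{fixed}
For $\alpha\ge1$ we have $D\eqd\tD_\alpha$ and $F\eqd\tF_\alpha$.
\end{proposition}

\proof Let $(U,T)$ be the lowest point of $\Pi$; then $U$ is uniform on $(0,1)$. Given $(U,T)$, the other points form a Poisson process of unit intensity on $(0,1]\times(T,\infty)$. To those on the left and on the right of $U$ apply, respectively, the maps
\[
(u,t)\mapsto\Big(\frac uU,\,U(t-T)\Big),\qquad(u,t)\mapsto\Big(\frac{u-U}{1-U},\,(1-U)(t-T)\Big).
\]
These maps preserve area and order, so they produce copies $\Pi'$ and $\Pi''$ of $\Pi$, with $U,\Pi',\Pi''$ independent. The lowest point is minimal, has $\ell=U$, and plays the part of the root for the points on its right. Hence
\begin{equation}\label{rec}
M(r)=\one\{U>r\}+M'\Big(\frac rU\Big)+M''\Big(\frac r{1-U}\Big),\qquad R=U^\alpha(1+R').
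\end{equation}
Subtracting $\psi(r)$ from the first identity and integrating, we obtain
\[
D=U^\alpha+U^\alpha D'+(1-U)^\alpha D''+\int_0^1\Big[\psi\Big(\frac rU\Big)+\psi\Big(\frac r{1-U}\Big)-\psi(r)\Big]\nu(\ud r).
\]
For $\alpha>1$ the last integral is $c_\alpha(U)$, because $\int_0^1\psi\,\ud\nu=1/(\alpha-1)$. The expression in square brackets equals $-1$ for $r<\min(U,1-U)$, so it is bounded in $r$. We may therefore let $\alpha\downarrow1$ to see that the integral is $c_1(U)$ when $\alpha=1$. Thus $D$ solves \eqref{fpD}.

Repeating the decomposition on the left shows that the successive minimal points of $\Pi$ have first coordinates $U_1,U_1U_2,\dots$, with the $U_j$ independent and uniform. So $R=\sum_{j\ge1}(U_1\cdots U_j)^\alpha$, the Dickman-type series of \cite{rooted}. It has mean $\sum_j(1+\alpha)^{-j}=1/\alpha$ and $L^2$ norm at most $\sum_j(1+2\alpha)^{-j/2}<\infty$. By \eqref{rec},
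\[
\tilde R=U^\alpha\tilde R'+U^\alpha-(1-U^\alpha)/\alpha .
\]
Subtracting this from the identity for $D$ shows that $F$ solves \eqref{fpF}. Both $D$ and $F$ have mean zero and finite variance, so the result follows by uniqueness. \done

\section{Proof of Theorem \ref{main}}\label{secproof}

We treat the tree and the forest together. Write $L(\cS)$ for $\LL^\alpha(\cS^0)$ in the first case and for $\LL^\alpha(\cS)$ in the second, and put
\[
b_n:=\max(1,n^{(1-\alpha)/2}),\qquad G_n:=\tilde L(\Po_n)/b_n .
\]
For $\alpha\ge1$, let $\Lambda:=D^{\{1\}}+D^{\{2\}}$ for the tree and $\Lambda:=F^{\{1\}}+F^{\{2\}}$ for the forest. For $\alpha<1$, let $\Lambda:=0$. Take standard normal variables $Z,Z'$, independent of each other and of $(\Pi^{\{1\}},\Pi^{\{2\}})$, and set
\[
\Xi:=\Lambda+t_\alpha Z'\,\one\{\alpha\le1\},\qquad a:=a_\alpha\one\{\alpha\le1\}.
\]
By \eqref{sdef}, Lemma \ref{const} and Proposition \ref{fixed}, it suffices to show that $G_n\tod\Xi+aZ$ and $\tilde L(\X_n)/b_n\tod\Xi$.
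\medskip

\noindent\textbf{Proof of Theorem \ref{main}: the Poisson case.}
We prove a little more, namely that
\begin{equation}\label{joint}
(G_n,Z_n)\tod(\Xi+aZ,\,Z),\quad\text{and $(G_n)$ is uniformly integrable.}
\end{equation}
Construct $\Po_n$ as in Proposition \ref{long}. For an integer $K\ge1$ and $n>K^4$, split the integral \eqref{layer} at $Kn^{-1/2}$ and at $1/K$. The first piece is $\sum_{\bx\in\Po_n}\min(d(\bx;\Po_n^0),Kn^{-1/2})^\alpha=n^{(1-\alpha)/2}S_n(g_K)$. Hence
\begin{equation}\label{split}
\tilde L(\Po_n)=n^{(1-\alpha)/2}\tilde S_n(g_K)+\Delta_{n,K}+\Lambda_{n,K},
\end{equation}
where
\[
\Delta_{n,K}:=\int_{Kn^{-1/2}}^{1/K}\tilde N_n(r)\,\nu(\ud r),\qquad
\Lambda_{n,K}:=\int_{1/K}^2\tilde N_n(r)\,\nu(\ud r),
\]
except that for the forest we also subtract $\tilde R_n$ in the definition of $\Lambda_{n,K}$.

By Lemma \ref{count}, the $L^2$ norm of $\tilde N_n(r)$ is at most $C(n^{1/2}e^{-nr^2/16}+r^{-1/2})$. Also $r^{\alpha-1}\le b_n$ for $n^{-1/2}\le r\le1$. Use Minkowski's inequality, and substitute $s=n^{1/2}r$ in the first term, to get
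\begin{equation}\label{middle}
b_n^{-1}\big(E[\Delta_{n,K}^2]\big)^{1/2}\le C\int_K^\infty e^{-s^2/16}\,\nu(\ud s)+C\int_0^{1/K}r^{-1/2}\,\ud r .
\end{equation}
The right side does not involve $n$, and it tends to zero as $K\to\infty$.

The same bound on $\tilde N_n(r)$ is uniform over $n\ge1$ and $r\ge1/K$. So Proposition \ref{long} and bounded convergence give
\[
\Lambda_{n,K}\inL\Lambda_K:=\int_{1/K}^1\big(\tilde M^{\{1\}}(r)+\tilde M^{\{2\}}(r)\big)\,\nu(\ud r),
\]
where for the forest we also subtract $\tilde R^{\{1\}}+\tilde R^{\{2\}}$. If $\alpha\ge1$, then $\Lambda_K\to\Lambda$ almost surely as $K\to\infty$, by \eqref{DF}.

By Proposition \ref{short}(i), the pair $(\tilde S_n(g_K),Z_n)$ is, up to an error vanishing in probability, a function of $\Po_n\cap(n^{-1/2},1]^2$. That function is independent of $\Lambda_K$. Moreover $n^{(1-\alpha)/2}/b_n\to\one\{\alpha\le1\}$ and $1/b_n\to\one\{\alpha\ge1\}$. Hence, for fixed $K$, Proposition \ref{short}(ii) and Slutsky's theorem give
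\[
\Big(G_n-\frac{\Delta_{n,K}}{b_n},\,Z_n\Big)\tod\Big(\big(a(g_K)Z+\tau(g_K)Z'\big)\one\{\alpha\le1\}+\Lambda_K\one\{\alpha\ge1\},\,Z\Big).
\]
By Lemma \ref{const} the right side tends to $(\Xi+aZ,Z)$ as $K\to\infty$. The convergence in \eqref{joint} now follows from \eqref{middle} and (F2).

For uniform integrability, take $K=1$ in \eqref{split} and divide by $b_n$. The first two terms are then bounded in $L^2$, and the third converges in $L^1$. \done

To pass to a fixed number of points, we show that adding a few points cannot lower the weight by much. Write $x^+:=\max(x,0)$.

\begin{lemma}\label{mono}
For $1\le k\le n\le m$, the sets $\X_k$ and $\X_m$ can be coupled so that
\[
E\big[(L(\X_k)-L(\X_m))^+\big]\le Cb_n(m-k)n^{-1/2}.
\]
\end{lemma}

\proof We may assume $k<m$. The values of $\max(x_1,x_2)^2$ at the points of $\X_m$ are independent and uniform on $(0,1)$. Let $\beta$ be the $(k+1)$st smallest of them, so that $E[1-\beta]=(m-k)/(m+1)$. Given $\beta$, the $k$ points of $\X_m$ in the square $(0,\beta^{1/2})^2$ are independent and uniform in that square. Dilating them by $\beta^{-1/2}$ gives a copy of $\X_k$ that is independent of $\beta$.

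No point of $\X_m$ outside this square precedes a point inside it, so the edges from the $k$ points are unaffected by the others. Therefore $L(\X_m)\ge\beta^{\alpha/2}L(\X_k)$. Since $1-\beta^{\alpha/2}\le C(1-\beta)$, it follows that
\[
E\big[(L(\X_k)-L(\X_m))^+\big]\le C\,\frac{m-k}{n}\,E[L(\X_k)].
\]
To estimate the last factor, bound the mean number of edges longer than $r$ by $k$ when $r<k^{-1/2}$, and by Lemma \ref{count} otherwise. This gives
\[
E[L(\X_k)]\le k^{1-\alpha/2}+e\int_0^2\big(ke^{-kr^2/8}+16k^{1/2}\big)\,\nu(\ud r)\le Ck^{1/2}b_k\le Cn^{1/2}b_n ,
\]
and the lemma follows. \done

\noindent\textbf{Proof of Theorem \ref{main}: the binomial case.}
Let $f:\R\to\R$ be nondecreasing, with Lipschitz constant at most 1, and put
\[
\phi_n(m):=E\,f\Big(\frac{L(\X_m)-E[L(\Po_n)]}{b_n}\Big)=E[f(G_n)\mid\card(\Po_n)=m].
\]
By Lemma \ref{mono}, $\phi_n(k)\le\phi_n(m)+C(m-k)n^{-1/2}$ whenever $1\le k\le n\le m$. Let $0<\delta<1$. Taking $m=n$ and averaging over $k$, and then taking $k=n$ and averaging over $m$, we obtain
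\[
E[f(G_n)\mid-\delta\le Z_n\le0]-C\delta\;\le\;\phi_n(n)\;\le\;E[f(G_n)\mid0\le Z_n\le\delta]+C\delta .
\]
By \eqref{joint}, and because $Z$ has no atoms, the two conditional expectations converge to those of $f(\Xi+aZ)$ given $-\delta\le Z\le0$ and given $0\le Z\le\delta$. As $\Xi$ is independent of $Z$, both limits lie within $|a|\delta$ of $E[f(\Xi)]$. Since $\delta$ is arbitrary, $\phi_n(n)\to E[f(\Xi)]$.

Multiples of such functions $f$ approximate the indicator of any half-line $(x,\infty)$ from above and from below. Hence
\[
\big(L(\X_n)-E[L(\Po_n)]\big)/b_n\tod\Xi .
\]
The choice $f(x)=x$ gives $(E[L(\X_n)]-E[L(\Po_n)])/b_n\to E[\Xi]=0$. Subtracting, we conclude that $\tilde L(\X_n)/b_n\tod\Xi$, and Theorem \ref{main} is proved. \done

\end{document}
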